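\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\ran}{ran}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Short proofs for sub-Bergman spaces]{Sub-Bergman Hilbert spaces on the unit disk: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be an analytic self-map of the unit disk and let $T_\varphi$ be multiplication by $\varphi$ on
the weighted Bergman space $A^2_\alpha$, $\alpha>-1$. Luo and Zhu determined when the associated sub-Bergman
kernel is a complete Nevanlinna-Pick kernel, when the two defect operators of $T_\varphi$ are compact, and when
their squares have range $A^2_{\alpha-2}$.

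We give short proofs of all three results. The first follows from the Schwarz lemma and the maximum
principle. The other two rest on one factorization: if $\varphi$ is a non-constant finite Blaschke product, then
each of $I-T_\varphi T_\varphi^*$ and $I-T_\varphi^*T_\varphi$ is an explicit diagonal operator times an
invertible operator.
\end{abstract}

\maketitle

\section{Introduction}

A contraction $T$ on a Hilbert space $\HH$ determines a second Hilbert space $H(T)$, namely the range of
$(I-TT^*)^{1/2}$, normed so that this operator is a coisometry onto it. Take for $T$ the operator $T_\varphi$
of multiplication by a function $\varphi$ in the closed unit ball $H^\infty_1$ of $H^\infty$. On the Hardy
space this produces the de Branges-Rovnyak spaces \cite{Sa94}. On the weighted Bergman space $A^2_\alpha$ of
the unit disk $\D$ it produces the sub-Bergman spaces
$$H^\alpha(\varphi)=H(T_\varphi),\qquad H^\alpha(\overline\varphi)=H(T_\varphi^*).$$
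They were introduced for $\alpha=0$ by Zhu \cite{Zhu96, Zhu03} and studied further in
\cite{AJ10, Chu18, Chu19, Su06}, among other papers.

Our subject is the three main results of Luo and Zhu \cite{LZ}. Let $\alpha>-1$, and suppose that
$\varphi\in H^\infty_1$ is not a unimodular constant (in which case both spaces would be $\{0\}$).
\begin{itemize}
\item[(a)] For $\alpha\le0$, the kernel of $H^\alpha(\varphi)$ is a complete Nevanlinna-Pick (CNP) kernel
precisely when $\varphi$ is a M\"obius map, that is, an automorphism of $\D$.
\item[(b)] Each of the spaces $H^\alpha(\varphi)$ and $H^\alpha(\overline\varphi)$ equals $A^2_{\alpha-1}$
precisely when the corresponding defect operator is compact, and precisely when $\varphi$ is a finite Blaschke
product.
\item[(c)] Each of the operators $I-T_\varphi T_\varphi^*$ and $I-T_\varphi^*T_\varphi$ has range
$A^2_{\alpha-2}$ precisely when $\varphi$ is a finite Blaschke product.
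\end{itemize}
We prove (a) in Theorem~\ref{cnp}, and (b) and (c) together in Theorem~\ref{main}. The supplementary result of
\cite{LZ} for $-2<\alpha<-1$ is not considered here.

The proof of (a) in \cite{LZ}, which was motivated by Chu's Hardy space theorem \cite{Chu20}, passes through
vector-valued multipliers of the space $\{f\circ\varphi:f\in H^2\}$, radial limits, and inner functions. For
$\alpha=0$, Ahmed, Das, and Panja \cite{ADP} deduced the result from a general criterion based on Leech's
theorem, and Sau \cite{Sau} gave a proof by a lurking isometry. Shen, Tian, and Yang \cite{STY} treated the
polydisk. Our proof uses the CNP property only through the scalar inequality $|1-1/K(z,w)|<1$. It covers all
$\alpha>-1$ at once and shows that there are no CNP kernels when $\alpha>0$. We claim no priority for this last
fact. It is left open in the preprint of \cite{LZ}, but as we recall it, the journal version includes a proof
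due to M.~Hartz, which uses the fact that a normalized CNP kernel is determined by its multiplier algebra.

In \cite{LZ}, part (b) draws on \cite{Su06, Zhu03} and on the Carleson measure criterion for compact Toeplitz
operators. Part (c) is then derived from (b) by means of integral representations, fractional derivatives, and
the boundedness of weighted Bergman projections. Vector-valued versions of (b) are due to Gu, Luo, and Ma
\cite{GLM}, and Luo and Shen \cite{LS} have a short proof that both sub-Bergman spaces contain
$A^2_{\alpha-1}$. (We know \cite{STY} and \cite{GLM} only from the accounts in \cite{Sau} and \cite{LS}.)
We go in the opposite direction. The product rule and the Fredholm alternative give the ranges in (c) directly,
and those in (b) follow on taking square roots. No result about sub-Bergman spaces is assumed.

\section{Generalized Bergman spaces}

For real $\gamma$, the space $A^2_\gamma$ consists of the analytic functions $f=\sum a_nz^n$ on $\D$ with
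$$\sum_{n=0}^\infty\frac{|a_n|^2}{(n+1)^{\gamma+1}}<\infty.$$
This agrees with the definition by derivatives used in \cite{LZ}; see \cite{ZZ08}.

From now on $\alpha>-1$. All operators act on $A^2_\alpha$, which carries the norm of $L^2(dA_\alpha)$, where
$dA_\alpha$ is the probability measure on $\D$ proportional to $(1-|z|^2)^\alpha\,dx\,dy$. The monomials form
an orthogonal basis, with
\begin{equation}\label{norms}
\|1\|=1,\qquad \|z^{n+1}\|^2=\frac{n+1}{n+2+\alpha}\,\|z^n\|^2 .
\end{equation}
The reproducing kernel is $K_w(z)=(1-z\overline w)^{-2-\alpha}$, and $T_g^*K_w=\overline{g(w)}K_w$ for
$g\in H^\infty$.

For $\varphi\in H^\infty_1$ put
$$E_\varphi=I-T_\varphi T_\varphi^*,\qquad E_{\overline\varphi}=I-T_\varphi^*T_\varphi .$$
The defect operators are $D_\varphi=E_\varphi^{1/2}$ and $D_{\overline\varphi}=E_{\overline\varphi}^{1/2}$,
and their ranges are $H^\alpha(\varphi)$ and $H^\alpha(\overline\varphi)$. We have
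\begin{align}
(E_\varphi K_w)(z)&=\frac{1-\varphi(z)\overline{\varphi(w)}}{(1-z\overline w)^{2+\alpha}}
=:K^\varphi(z,w),\label{ker}\\
\langle E_{\overline\varphi}f,f\rangle&=\int_\D(1-|\varphi|^2)\,|f|^2\,dA_\alpha,\label{form}
\end{align}
and $K^\varphi$ is the reproducing kernel of $H^\alpha(\varphi)$.

For $c>0$ define a diagonal operator $N_c$ by
$$N_cz^n=\frac{z^n}{n+c},\qquad n\ge0.$$
It is positive, injective, and compact, and the definition of $A^2_\gamma$ gives
\begin{equation}\label{ranN}
\ran N_c^{\,t}=A^2_{\alpha-2t},\qquad t>0.
\end{equation}
By \eqref{norms}, the operators $T_zT_z^*$ and $T_z^*T_z$ multiply $z^n$ by $n/(n+1+\alpha)$ and
$(n+1)/(n+2+\alpha)$, respectively. Hence
\begin{equation}\label{shift}
E_z=(1+\alpha)N_{1+\alpha},\qquad E_{\overline z}=(1+\alpha)N_{2+\alpha}.
\end{equation}

The M\"obius maps $\varphi_a(z)=(a-z)/(1-\overline az)$, $a\in\D$, satisfy
\begin{equation}\label{mob}
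1-\varphi_a(z)\overline{\varphi_a(w)}=\frac{(1-|a|^2)(1-z\overline w)}{(1-\overline az)(1-a\overline w)}.
\end{equation}
We will recognize finite Blaschke products by a classical observation of Fatou.

\begin{lemma}\label{fatou}
If $\varphi$ is analytic on $\D$ and $|\varphi(z)|\to1$ as $|z|\to1$, then $\varphi$ is a finite Blaschke
product.
\end{lemma}

\begin{proof}
There are only finitely many zeros; let $B$ be their Blaschke product. Both $\varphi/B$ and $B/\varphi$ are
analytic, and their moduli tend to $1$ as $|z|\to1$. By the maximum principle, $\varphi/B$ is a unimodular
constant.
\end{proof}

\section{Complete Nevanlinna-Pick kernels}

\begin{definition}
An irreducible kernel $K$ on $\D$ is a CNP kernel if
$$K(z,w)=\frac{\delta(z)\overline{\delta(w)}}{1-\langle b(z),b(w)\rangle},$$
where $\delta$ has no zeros and $b$ maps $\D$ into the open unit ball of a Hilbert space.
\end{definition}

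We use the standard normalized form of this definition \cite{AM02}: an irreducible kernel with
$K(z,0)\equiv1$ is CNP if and only if $1-1/K$ is positive semi-definite.

\begin{theorem}\label{cnp}
Suppose $\alpha>-1$ and $\varphi\in H^\infty_1$. Then $K^\varphi$ is a CNP kernel if and only if $\alpha\le0$
and $\varphi$ is a M\"obius map.
\end{theorem}

\begin{proof}
Either condition implies that $a=\varphi(0)$ lies in $\D$. By \eqref{mob}, replacing $\varphi$ with
$\varphi_a\circ\varphi$ multiplies the kernel by $\delta(z)\overline{\delta(w)}$, where
$\delta=\sqrt{1-|a|^2}/(1-\overline a\varphi)$. This affects neither condition, so we may assume
$\varphi(0)=0$. Then $K^\varphi(z,0)\equiv1$. Put $F=1-1/K^\varphi$.

If $\alpha\le0$ and $\varphi$ is a M\"obius map, then $\varphi$ is a rotation and $K^\varphi$ is the
irreducible kernel $(1-z\overline w)^{-1-\alpha}$. Since $0<1+\alpha\le1$, the function
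$F=1-(1-z\overline w)^{1+\alpha}$ is a power series in $z\overline w$ with non-negative coefficients. Thus
$K^\varphi$ is CNP.

Now suppose that $K^\varphi$ is CNP. Then $F$ is positive semi-definite and $F(z,z)<1$, so the Cauchy-Schwarz
inequality gives
\begin{equation}\label{key}
|F(z,w)|<1,\qquad z,w\in\D.
\end{equation}
The function $F$ is analytic in $z$ and in $\overline w$, and it vanishes when either variable is $0$. The
Schwarz lemma, applied in each variable in turn, yields $|F(z,w)|\le|z||w|$. For $w=z$ this says
$K^\varphi(z,z)\le1/(1-|z|^2)$, that is,
\begin{equation}\label{diag}
1-|\varphi(z)|^2\le(1-|z|^2)^{1+\alpha}.
\end{equation}
Therefore $|\varphi(z)|\to1$ as $|z|\to1$, and $\varphi$ vanishes only at the origin. By Lemma~\ref{fatou},
$\varphi(z)=\zeta z^n$ with $|\zeta|=1$ and $n\ge1$.

If $n\ge2$, then with $\omega=e^{2\pi i/n}\ne1$ we have
$$K^\varphi(r\omega,r)=\frac{1-r^{2n}}{(1-r^2\omega)^{2+\alpha}}\longrightarrow0\qquad(r\to1^-),$$
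whereas $|K^\varphi|=1/|1-F|>1/2$ by \eqref{key}. So $n=1$ and $\varphi$ is a rotation. Inequality
\eqref{diag} now reads $1-|z|^2\le(1-|z|^2)^{1+\alpha}$, which forces $\alpha\le0$.
\end{proof}

\section{Compactness of defect operators}

Here we show that compactness forces $\varphi$ to be a finite Blaschke product; the converse is part of
Theorem~\ref{main}. For $E_\varphi$ the argument is that of \cite{LZ}. For $E_{\overline\varphi}$ a comparison
of Taylor coefficients replaces the Carleson measure and Bloch estimates used there.

\begin{prop}\label{compact}
Suppose $\alpha>-1$ and $\varphi\in H^\infty_1$. If $E_\varphi$ or $E_{\overline\varphi}$ is compact, then
$\varphi$ is a finite Blaschke product.
\end{prop}

\begin{proof}
Let $k_a=K_a/\|K_a\|$. By \eqref{ker},
$$\langle E_\varphi k_a,k_a\rangle=1-|\varphi(a)|^2.$$
Write $\varphi\circ\varphi_a=\sum c_nz^n$. Then $c_0=\varphi(a)$, and $\sum|c_n|^2\le1$ because
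$\varphi\circ\varphi_a\in H^\infty_1$. By \eqref{norms}, $\|z^n\|^2\le1/(2+\alpha)$ for $n\ge1$. The map
$\varphi_a$ carries $dA_\alpha$ to $|k_a|^2dA_\alpha$, so \eqref{form} gives
$$\langle E_{\overline\varphi}k_a,k_a\rangle=1-\|\varphi\circ\varphi_a\|^2
\ge1-|c_0|^2-\frac{1-|c_0|^2}{2+\alpha}=\frac{1+\alpha}{2+\alpha}\,\bigl(1-|\varphi(a)|^2\bigr).$$
The unit vectors $k_a$ tend weakly to $0$ as $|a|\to1$, as one sees by testing against polynomials. Compactness
of either operator therefore implies $|\varphi(a)|\to1$, and Lemma~\ref{fatou} applies.
\end{proof}

\section{The ranges of $E_\varphi$ and $E_{\overline\varphi}$ and of their roots}

We need three textbook facts about bounded operators on a Hilbert space.
\begin{itemize}
\item The Fredholm alternative: an injective operator that is the sum of an invertible operator and a compact
operator is invertible.
\item Douglas's lemma \cite{Do66}: $\ran A\subset\ran B$ if and only if $A=BW$ for some bounded $W$, if and only
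if $AA^*\le C\,BB^*$ for some constant $C$.
\item The L\"owner-Heinz inequality (see \cite{Pe72}): if $0\le A\le B$ and $0<t\le1$, then $A^t\le B^t$.
\end{itemize}

The next lemma is the main step. It starts from the classical Takenaka-Malmquist expansion \eqref{tm}; for
earlier uses of kernel factorizations in identifying $H^\alpha(\varphi)$, see \cite{Chu19, LS}. The rest is an
elementary instance of a familiar argument for elliptic operators, in which commutators have lower order and
injectivity then gives invertibility. Compare \cite{En08} for Toeplitz operators. None of that theory is needed
here.

\begin{lemma}\label{factor}
Suppose $\alpha>-1$ and $\varphi$ is a non-constant finite Blaschke product. Let $(E,N)$ be either
$(E_\varphi,N_{1+\alpha})$ or $(E_{\overline\varphi},N_{2+\alpha})$. Then $E=NV$ for some bounded invertible
operator $V$.
\end{lemma}

\begin{proof}
Write $\varphi=\zeta\varphi_{a_1}\cdots\varphi_{a_m}$ with $|\zeta|=1$, and put
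$$g_j(z)=\frac{\sqrt{1-|a_j|^2}}{1-\overline{a_j}z}\,\prod_{i<j}\varphi_{a_i}(z),\qquad 1\le j\le m.$$
These functions are analytic on the closed disk, and $g_1$ has no zeros there. By \eqref{mob} and telescoping,
\begin{equation}\label{tm}
1-\varphi(z)\overline{\varphi(w)}=(1-z\overline w)\sum_{j=1}^m g_j(z)\overline{g_j(w)}.
\end{equation}
Inserting this in \eqref{ker}, and its case $w=z$ in \eqref{form}, we get
$$E_\varphi=\sum_jT_{g_j}E_zT_{g_j}^*,\qquad E_{\overline\varphi}=\sum_jT_{g_j}^*E_{\overline z}T_{g_j}.$$
Let $X_j=\sqrt{1+\alpha}\,T_{g_j}$ in the first case and $X_j=\sqrt{1+\alpha}\,T_{g_j}^*$ in the second. In both
cases $X_1$ is invertible and, by \eqref{shift},
\begin{equation}\label{sum}
E=\sum_jX_jNX_j^*.
\end{equation}

We now move $N=N_c$ to the left. For $f\in A^2_\alpha$, the function $h=Nf$ is the unique analytic solution of
$zh'+ch=f$ on $\D$, as a comparison of Taylor coefficients shows. If $g$ is analytic on the closed disk, the
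product rule gives
$$z(gh)'+c\,gh=gf+zg'h,$$
and hence $gh=N(gf+zg'h)$. This identity and its adjoint read
$$T_gN=N\bigl(T_g+T_{zg'}N\bigr),\qquad T_g^*N=N\bigl(T_g^*-T_{zg'}^*N\bigr).$$
Since $N$ is compact, $X_jN=N(X_j+C_j)$ with $C_j$ compact. So \eqref{sum} becomes
$$E=NV,\qquad V=\sum_jX_jX_j^*+\sum_jC_jX_j^*.$$
The first sum dominates $X_1X_1^*$ and is therefore invertible. The second is compact. Finally, \eqref{sum}
gives $\langle Ef,f\rangle\ge\langle NX_1^*f,X_1^*f\rangle>0$ for $f\ne0$, so $E$ is injective, and hence so is
$V$. By the Fredholm alternative, $V$ is invertible.
\end{proof}

\begin{theorem}\label{main}
Suppose $\alpha>-1$, $0<t\le1$, and $\varphi\in H^\infty_1$ is not a unimodular constant. Let $E$ be either
$E_\varphi$ or $E_{\overline\varphi}$. The following are equivalent.
\begin{itemize}
\item[(a)] $E^t$ is compact on $A^2_\alpha$.
\item[(b)] $\varphi$ is a finite Blaschke product.
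\item[(c)] $\ran E^t=A^2_{\alpha-2t}$.
\item[(d)] $\ran E^t\subset A^2_{\alpha-2t}$.
\end{itemize}
\end{theorem}

\begin{proof}
If (a) holds, then $E=E^tE^{1-t}$ is compact, and Proposition~\ref{compact} gives (b).

Assume (b) and write $E=NV$ as in Lemma~\ref{factor}. Then $E^2=EE^*=NVV^*N$, so
$C^{-1}N^2\le E^2\le CN^2$ for some $C>0$. By the L\"owner-Heinz inequality,
$$C^{-t}N^{2t}\le E^{2t}\le C^tN^{2t}.$$
Douglas's lemma and \eqref{ranN} give $\ran E^t=\ran N^t=A^2_{\alpha-2t}$, which is (c).

Clearly (c) implies (d). If (d) holds, then \eqref{ranN} and Douglas's lemma give $E^t=N_1^{\,t}W$ with $W$
bounded. Since $N_1^{\,t}$ is compact, (a) follows.
\end{proof}

For $t=1/2$, Theorem~\ref{main} consists of the two theorems of \cite[Section 4]{LZ} on $D_\varphi$,
$D_{\overline\varphi}$ and their ranges $H^\alpha(\varphi)$, $H^\alpha(\overline\varphi)$. For $t=1$ it consists
of the two theorems of \cite[Section 5]{LZ}. The exclusion of unimodular constants, which is tacit there, is
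necessary: for such a symbol $E=0$, so (a) holds and (c) fails.

The proofs also show why the Hardy space behaves differently. The number $1+\alpha$ is the exponent in
\eqref{diag}, and it is a factor both in \eqref{shift} and in the lower bound in Proposition~\ref{compact}. At
$\alpha=-1$ it vanishes, and each of these three steps breaks down.

\end{document}
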